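\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\tphi}{\widetilde\phi}

\begin{document}

\begin{center}
{\Large\bf Optimal bounds for $(n,t,w,e)$-constant-power error-correcting\\[2pt] cooling codes for all $t$, $w$ and $e$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip12pt

\noindent{\bf Abstract:}
A constant-power error-correcting cooling (CPECC) code with parameters $(n,t,w,e)$ switches exactly $w$ of the $n$ wires of a bus in each transmission, avoids the $t$ hottest wires, and corrects $e$ errors. Earlier tight bounds on its size mostly require $e\geq w-2$, or $w$ large compared with $t$. This paper removes these restrictions. For all parameters, such a code has size at most $\binom n{w-e}/\mu$, where $\mu$ is the minimum of $\sum_i\binom{w-1+m_i}{w-e}$ over the partitions $t+1=\sum_i m_i$. For every fixed $t,w,e$, this bound is attained for all large $n$ in an arithmetic progression. It also gives the asymptotic maximum size of both CPECC and low-power error-correcting cooling (LPECC) codes whenever $w,e$ are fixed and $t=o(n)$. The main step is an exact extremal theorem: among all uniform hypergraphs with a given transversal number, the shadow at any given level is minimized by a disjoint union of complete hypergraphs of nearly equal orders.

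\section{Introduction}

A wire of an on-chip bus consumes power and heats up each time it switches between $0$ and $1$. Limiting the number of switches saves power, but does not prevent a few wires from being switched over and over. Chee, Etzion, Kiah and Vardy \cite{cekv} therefore represented each message by a set of switching patterns, from which the encoder picks one that spares the hottest wires. An $(n,t,w,e)$-CPECC code \cite{cekvw} is a scheme of this kind on $n$ wires with three properties:
\begin{itemize}
\item[\textbf{A}($t$):] whichever $t$ wires are hottest, every message can be sent without switching them;
\item[\textbf{B}($w$):] each transmission switches exactly $w$ wires;
\item[\textbf{C}($e$):] the receiver can correct any $e$ or fewer bit errors.
\end{itemize}
If each transmission switches at most $w$ wires, the scheme is an $(n,t,w,e)$-LPECC code \cite{cekv}. The central problem is to determine the largest numbers of messages, denoted by $C'(n,t,w,e)$ for CPECC codes and $C(n,t,w,e)$ for LPECC codes.

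Write $s=w-e$. Liu and Ji \cite{lj} settled the LPECC problem for $s=1$ and studied small parameters with $s=2$. For $s=2$ and general $w$, Liu, Tong, Zhang, Zhao and Zhao \cite{ltz} proved an upper bound that is tight for many $t$. Liu, Zhang, Yu, Zhang and Ji \cite{lzyzj} sharpened it, and asked for optimal codes in the ranges that their constructions do not reach. Much less is known for $s\geq3$. Zhao and Zhang \cite{zz} showed that $C'(n,t,w,e)\sim\binom ns/\binom{w+t}s$ under a condition which, for fixed $s$, requires $w$ to be large in terms of $t$. For $s=3$, Tong and Hu \cite{th} weakened the requirement from $w\geq2t^2+2t+2$ to $w\geq(\sqrt2+o(1))t^{3/2}$.

This paper treats all $t$, $w$ and $e$. For an integer $m\geq1$, let
\begin{equation}\label{eq:mu}
\mu_{w,s}(m)=\min\left\{\sum_{i=1}^k\binom{w-1+m_i}{s}:\ k,m_1,\dots,m_k\in\mathbb Z_{>0},\ \sum_{i=1}^km_i=m\right\}.
\end{equation}
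We prove that
\[
C'(n,t,w,e)\leq\frac{\binom n{w-e}}{\mu_{w,w-e}(t+1)}
\]
always holds, and that for each $(t,w,e)$ equality holds for all large $n$ satisfying explicit divisibility conditions. For $s\geq2$, the minimum in \eqref{eq:mu} is the smaller of at most two explicit sums (Theorem \ref{thm:formula}). Table I compares these results with the earlier ones.

\begin{center}
{\footnotesize TABLE I: KNOWN AND NEW BOUNDS, WHERE $s=w-e$ AND $\mu=\mu_{w,s}(t+1)$}\\[4pt]
{\small\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|c|c|}
\hline Result & Constraints & Reference\\ \hline
$C'(n,t,w,e)\sim\binom ns/\binom{w+t}s$ & $2\binom ws\geq\binom{w-t-1}s+\binom{w+t}s$ & \cite{zz}\\ \hline
$C'(n,t,w,w-3)\sim\binom n3/\binom{w+t}3$ & $w\geq w_0(t)\sim\sqrt2\,t^{3/2}$ & \cite{th}\\ \hline
$C'(n,t,w,w-2)\leq\binom n2/((2w-3)(t+1))$ & $w\geq3$ & \cite{ltz}\\ \hline
$C'(n,t,w,w-2)\leq\binom n2/\binom{w+t}2$, with a refinement & $t<w-3$ & \cite{lzyzj}\\ \hline
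$C'(n,t,w,w-2)\leq\binom n2/((2w-3)(t+1)+z)$ & $w\geq4$, $t\geq w-3$ & \cite{lzyzj}\\ \hline
$C'(n,t,w,e)\leq\binom ns/\mu$ & None & Theorem \ref{thm:upper}\\ \hline
$C'(n,t,w,e)=\binom ns/\mu$ & $n$ large, divisibility conditions & Theorem \ref{thm:exact}\\ \hline
$C(n,t,w,e)\sim C'(n,t,w,e)\sim\binom ns/\mu$ & $w,e$ fixed, $t=o(n)$ & Theorem \ref{thm:lpecc}\\ \hline
\end{tabular}}
\end{center}
Here $z$ is the distance from $t+1$ to the nearest sum of copies of $w-2$ and $w-1$.

The upper bound comes from a statement on hypergraphs (Theorem \ref{thm:shadow}): a $w$-uniform hypergraph with transversal number $m$ has an $s$-shadow of size at least $\mu_{w,s}(m)$. The reduction to such an inequality is also the starting point of \cite{zz,ltz,th,lzyzj}. For $s=2$, the inequality concerns graphs that still contain $K_w$ after any $t$ vertices are deleted. These were studied as \emph{$(K_w,t)$-stable graphs} by Dudek, Szyma\'nski and Zwonek \cite{dsz}. Their minimum size was found by Fouquet, Thuillier, Vanherpe and Wojda \cite{ftvw} for $w\geq6$ and $t\leq w/2+1$, and by \.Zak \cite{zak} for $t$ large in terms of $w$. The case $s=2$ has a short proof for all $w$ and $t$, which we include. The main contribution of this paper is the case $s\geq3$.

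Like \cite{ltz,lzyzj}, we order the vertices at random, following Caro and Wei (see \cite{aks}). The new idea is to split the shadow into two parts according to the ordering. One part is bounded by an induction inside the vertex links. This gives a convex function of a possibly fractional ``number of cliques''. The other part is bounded by a covering argument, and it is large enough to pay for rounding that number to an integer.

Section 2 collects definitions and known results on designs. Section 3 treats $e<w/2$. Section 4 treats $e\geq w/2$ and states the results for all $e$. Section 5 deals with LPECC codes, growing $t$ and larger alphabets, and Section 6 lists some open problems. Two lemmas of Section 4 are proved in the appendices.

\section{Preliminaries}

Let $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$. We identify a binary vector with its support. Throughout, $t\geq1$, $0\leq e<w$ and $n\geq w+t$, and we write
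\[
s=w-e,\qquad d=w-1,\qquad r=s-1,\qquad\text{so that }d-r=e.
\]

\begin{definition}
An $(n,t,w,e)$-CPECC code of size $M$ consists of disjoint families $\cP_1,\dots,\cP_M$ of subsets of $[n]$, called \emph{codesets}, whose members are called \emph{blocks}, such that
\begin{itemize}
\item[\textbf{A}$(t)$:] for each $t$-set $T\subseteq[n]$, every codeset has a block disjoint from $T$;
\item[\textbf{B}$(w)$:] every block has size $w$;
\item[\textbf{C}$(e)$:] $|B\triangle B'|\geq2e+1$ whenever $B$ and $B'$ lie in different codesets.
\end{itemize}
For an LPECC code, blocks are only required to have size at most $w$.
\end{definition}

A hypergraph $H$ is identified with its finite set of edges, and $V(H)$ is the union of its edges. Its \emph{$l$-shadow} $\partial_lH$ is the family of $l$-sets contained in some edge. A \emph{transversal} is a set meeting every edge, and $\tau(H)$ is the least size of a transversal. For a vertex $u$, let $H-u$ consist of the edges avoiding $u$, and let $H_u=\{E\setminus\{u\}:u\in E\in H\}$ be the \emph{link} of $u$. The complete $l$-uniform hypergraph on $N$ vertices is $K_N^{(l)}$.

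\begin{lemma}\label{lem:reduce}
The codesets of an $(n,t,w,e)$-CPECC code have transversal number at least $t+1$, and their $s$-shadows are pairwise disjoint.
\end{lemma}
\begin{proof}
The first claim restates \textbf{A}$(t)$. For two $w$-sets, $|B\triangle B'|\geq2e+1$ is equivalent to $|B\cap B'|<s$.
\end{proof}

Put $\phi(j)=\binom{d+j}s$, and write $\mu(m)$ for $\mu_{w,s}(m)$, with $\mu(0)=0$. The hypergraph $K_{d+j}^{(w)}$ has transversal number $j$ and an $s$-shadow of size $\phi(j)$. So $\mu(m)$ is the least size of the $s$-shadow of a vertex-disjoint union of complete $w$-uniform hypergraphs with transversal number $m$. By \eqref{eq:mu}, $\mu$ is nondecreasing, $\mu(j)\leq\phi(j)$ and $\mu(m+m')\leq\mu(m)+\mu(m')$. For $j\geq1$ we have $\phi(j+1)/\phi(j)=1+s/(e+j)$, and hence
\begin{equation}\label{eq:ratio}
\frac{\phi(j+1)}{j+1}\geq\frac{\phi(j)}j\quad\Longleftrightarrow\quad rj\geq e.
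\end{equation}

The constructions use three known results.

\begin{theorem}[Glock, K\"uhn, Lo and Osthus \cite{gklo}]\label{thm:gklo}
Let $F$ be a nonempty $s$-uniform hypergraph with more than $s$ vertices. For $0\leq l<s$, let $g_l$ be the greatest common divisor of the numbers $|\{E\in F:S\subseteq E\}|$ over all $l$-sets $S\subseteq V(F)$. If $n$ is large enough and $g_l\mid\binom{n-l}{s-l}$ for $0\leq l<s$, then the edges of $K_n^{(s)}$ can be partitioned into copies of $F$.
\end{theorem}

\begin{theorem}[R\"odl \cite{rodl}]\label{thm:rodl}
For fixed $N\geq s\geq2$, there is a family of $(1-o(1))\binom ns/\binom Ns$ subsets of $[n]$ of size $N$, any two of which share fewer than $s$ points.
\end{theorem}

\begin{theorem}[Liu and Shangguan \cite{ls}]\label{thm:ls}
For fixed $q\geq2$ and $N>s\geq1$, there is a $q$-ary code of length $n$, constant weight $N$ and minimum distance at least $2(N-s)+1$ with $(1-o(1))(q-1)^s\binom ns/\binom Ns$ codewords.
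\end{theorem}

\section{Optimal $(n,t,w,e)$-CPECC codes for $e<w/2$}

In this range, the best codeset consists of $t+1$ disjoint blocks. The proof deletes one vertex at a time, as Zhao and Zhang \cite{zz} did for $(w,s)=(3,2)$.

\begin{theorem}\label{thm:small}
If $e<w/2$, then every $w$-uniform hypergraph $H$ satisfies $|\partial_sH|\geq\binom ws\tau(H)$.
\end{theorem}
\begin{proof}
For $s=w$ the claim is $|H|\geq\tau(H)$. Let $s<w$, and note that the hypothesis says $w-s\leq s-1$. We use induction on $|H|$, the empty case being trivial. Since $\tau(H-u)\geq\tau(H)-1$, it suffices to find a vertex $u$ for which $D_u=\partial_sH\setminus\partial_s(H-u)$ has at least $\binom ws$ members.

Fix $E\in H$. Let $\cS$ be the family of $s$-subsets of $E$ that also lie in another edge, and let $\cS'=\partial_{s-1}\cS$. Double counting gives $s|\cS|\leq(w-s+1)|\cS'|$, so $|\cS|\leq|\cS'|$. We count the pairs $(u,S)$ with $u\in E$ and $S\in D_u$. An $s$-subset of $E$ outside $\cS$ occurs in $w$ pairs, and a member of $\cS$ occurs in at least $s$ pairs. Each $S'\in\cS'$ lies in an edge other than $E$, so $S'\cup\{x\}\in\partial_sH$ for some $x\notin E$. These sets are distinct, and each occurs in at least $s-1$ pairs. Hence
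\[
\sum_{u\in E}|D_u|\geq w\binom ws-(w-s)|\cS|+(s-1)|\cS'|\geq w\binom ws,
\]
and some $u\in E$ is as required.
\end{proof}

The following construction works for every $e$.

\begin{lemma}\label{lem:construct}
Fix positive integers $m_1,\dots,m_k$ with sum $t+1$, and put
\begin{equation}\label{eq:g}
g_0=\sum_{i=1}^k\phi(m_i),\qquad g_l=\gcd_{1\leq i\leq k}\binom{d+m_i-l}{s-l}\quad(1\leq l<s).
\end{equation}
If $n$ is large enough and $g_l\mid\binom{n-l}{s-l}$ for $0\leq l<s$, then $C'(n,t,w,e)\geq\binom ns/g_0$.
\end{lemma}
\begin{proof}
Let $F$ be the vertex-disjoint union of the $K_{d+m_i}^{(s)}$. By Theorem \ref{thm:gklo}, $K_n^{(s)}$ splits into $\binom ns/g_0$ copies of $F$. For each copy, form a codeset from all $w$-subsets of its $k$ cliques. This codeset has transversal number $\sum_im_i=t+1$, which gives \textbf{A}$(t)$. Its $s$-shadow is the copy itself, so blocks from different codesets share fewer than $s$ points. This gives \textbf{C}$(e)$.
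\end{proof}

\begin{theorem}\label{thm:smallcode}
If $e<w/2$, then
\[
C'(n,t,w,e)\leq\frac{\binom ns}{(t+1)\binom ws}.
\]
Equality holds for all large $n$ with $(t+1)\binom ws\mid\binom ns$ and $\binom{w-l}{s-l}\mid\binom{n-l}{s-l}$ for $1\leq l<s$.
\end{theorem}
\begin{proof}
Combine Lemma \ref{lem:reduce} with Theorem \ref{thm:small}, and apply Lemma \ref{lem:construct} with all $m_i=1$.
\end{proof}

\section{Optimal $(n,t,w,e)$-CPECC codes for $e\geq w/2$}

For $e\geq w/2$, disjoint blocks are no longer optimal, and the best number of cliques in a codeset depends on $t$. The theorems of this section are stated for all $e$ unless a restriction is given.

\subsection{Upper bound for $(n,t,w,e)$-CPECC codes}

Suppose that the vertices of a uniform hypergraph $H$ are linearly ordered, and let $\min E$ be the first vertex of an edge $E$. Call $S\in\partial_lH$ \emph{leading} if some edge $E$ satisfies $\min E\in S\subseteq E$, and \emph{trailing} otherwise. Let $Y_l(H)$ and $X_l(H)$ count the leading and the trailing $l$-sets, so that
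\[
|\partial_lH|=Y_l(H)+X_l(H).
\]
The leading vertices are the first vertices of the edges, so they form a transversal. Thus $Y_1(H)\geq\tau(H)$.

For integers $a\geq l\geq1$, define a function on the nonnegative integers by
\[
c_{a,l}(ka+y)=(k+1)\binom al-\binom{a-y}l\qquad(k\geq0,\ 0\leq y\leq a).
\]
Then $c_{a,l}(x+a)=c_{a,l}(x)+\binom al$, and
\begin{equation}\label{eq:clip}
c_{a,l}(x+1)-c_{a,l}(x)\leq\binom{a-1}{l-1}.
\end{equation}
Since $\binom{a-y}l\leq\binom al(1-y/a)^l$, we also have
\begin{equation}\label{eq:clow}
c_{a,l}(x)\geq\binom al\Bigl(k+1-\bigl(k+1-\tfrac xa\bigr)^l\Bigr)\qquad\text{whenever }k\leq\tfrac xa\leq k+1.
\end{equation}
The next lemma adapts a count for graphs covered by cliques, which appears in the work of Chakraborti and Loh \cite{cl}.

\begin{lemma}\label{lem:cover}
Let $H$ be a nonempty $(a+1)$-uniform hypergraph and let $1\leq l\leq a$. For every ordering, $X_1(H)\geq a$ and $X_l(H)\geq c_{a,l}(X_1(H))$.
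\end{lemma}
\begin{proof}
List the edges as $E_1,E_2,\dots$ so that $\min E_1\geq\min E_2\geq\cdots$. All vertices after $\min E_1$ are trailing, so $X_1(H)\geq a$. Let $Z_i$ be the set of trailing vertices of $E_i$ that lie in no edge listed before $E_i$. Then $Z_i\subseteq E_i\setminus\{\min E_i\}$ and $\sum_i|Z_i|=X_1(H)$.

Let $S$ be an $l$-subset of $E_i\setminus\{\min E_i\}$ that meets $Z_i$. Then $E_i$ is the first listed edge containing $S$. So every edge $E\supseteq S$ has $\min E\leq\min E_i<\min S$, and $S$ is trailing. Therefore
\[
X_l(H)\geq\sum_i\left(\binom al-\binom{a-|Z_i|}l\right).
\]
The summand is a concave function of $|Z_i|\in\{0,\dots,a\}$ that vanishes at $0$. For a given total, the sum is thus smallest when all but at most one of the $|Z_i|$ equal $0$ or $a$. In that case it equals $c_{a,l}(X_1(H))$.
\end{proof}

In the next three statements we assume that
\begin{equation}\label{eq:range}
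s\geq3\quad\text{and}\quad e\geq w/2,\qquad\text{that is,}\quad r\geq2\quad\text{and}\quad d\geq2r+1.
\end{equation}
Put $U=\phi(0)=\binom ds$. Then $\binom dr\leq U$, so $\phi(1)=U+\binom dr\leq2U$. We replace $\phi$ by a version with bounded slope. For $j\geq0$, let
\[
\delta_j=\min\left\{\binom{d+j}r,\,2U\right\},
\]
and let $\tphi:[0,\infty)\to\mathbb R$ be the continuous function with $\tphi(0)=U$ and slope $\delta_j$ on $[j,j+1]$. For $x\geq0$ and $\kappa>0$, define
\begin{equation}\label{eq:R}
R(x,\kappa)=\kappa\bigl(\tphi(x/\kappa)-U\bigr)=\binom drx+\sum_{j\geq1}(\delta_j-\delta_{j-1})(x-j\kappa)_+.
\end{equation}
The sum is finite and has nonnegative coefficients. Hence $R$ is convex, subadditive, and nonincreasing in $\kappa$. If $H$ is a disjoint union of $\kappa$ equal complete hypergraphs, $\tau(H)=x$ and $\tphi(x/\kappa)=\phi(x/\kappa)$, then $R(x,\kappa)$ is exactly $Y_s(H)$.

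Let $L$ be a $d$-uniform hypergraph, let $z$ be a new vertex, and order $V(L)\cup\{z\}$ uniformly at random. Define $\psi(L)$ as the probability that no edge of $L$ lies entirely after $z$. Note that $\psi(L)>0$. The following lemma is the key estimate.

\begin{lemma}\label{lem:link}
Assume \eqref{eq:range}. Let $L$ be a $d$-uniform hypergraph, ordered uniformly at random, and let $\psi=\psi(L)$. Then
\[
\E Y_r(L)+(1-\psi)\binom{d-1}r\geq s\,R\Bigl(1-\psi,\frac\psi d\Bigr).
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:A}.
\end{proof}

\begin{theorem}\label{thm:two}
Assume \eqref{eq:range}. Let $H$ be a nonempty $w$-uniform hypergraph, $m=\tau(H)$ and $\alpha=|V(H)|-m$. Then $\alpha\geq d$ and
\[
|\partial_sH|\geq R(m,\alpha/d)+c_{d,s}(\alpha).
\]
\end{theorem}
\begin{proof}
Order $V(H)$ uniformly at random, and give each link the induced order. A vertex $u$ is trailing with probability $\psi_u=\psi(H_u)$. We first count the leading $s$-sets of $H$ that contain $u$.

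If an $r$-set $S$ is leading in $H_u$, then $\min E\in S\subseteq E$ for some $E\in H_u$. The first vertex of $E\cup\{u\}$ then lies in $S\cup\{u\}$, so $S\cup\{u\}$ is leading in $H$. This gives $Y_r(H_u)$ sets.

Suppose now that $u$ is a leading vertex. Choose $E^*\in H_u$ whose first vertex is as late as possible. Since some edge of $H_u$ lies entirely after $u$, so does $E^*$. Each $r$-subset $S$ of $E^*\setminus\{\min E^*\}$ is trailing in $H_u$, but $S\cup\{u\}$ is leading in $H$. This gives $\binom{d-1}r$ further sets.

Summing over $u$, and using Lemma \ref{lem:link} and the subadditivity of $R$, we get
\[
\E Y_s(H)\geq\frac1s\sum_u\left(\E Y_r(H_u)+(1-\psi_u)\binom{d-1}r\right)\geq\sum_uR\Bigl(1-\psi_u,\frac{\psi_u}d\Bigr)\geq R\Bigl(\E Y_1(H),\frac{\E X_1(H)}d\Bigr).
\]
Write $Y_1(H)=m+Z$ and $X_1(H)=\alpha-Z$, where $Z\geq0$. By Lemma \ref{lem:cover}, $\alpha\geq X_1(H)\geq d$. By \eqref{eq:R},
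\[
\E Y_s(H)\geq R(m,\alpha/d)+\binom dr\E Z.
\]
By Lemma \ref{lem:cover} and \eqref{eq:clip},
\[
\E X_s(H)\geq\E\,c_{d,s}(\alpha-Z)\geq c_{d,s}(\alpha)-\binom{d-1}r\E Z.
\]
Adding the last two inequalities proves the theorem.
\end{proof}

In Theorem \ref{thm:two}, $\alpha/d$ plays the role of the number of cliques. The next lemma shows that a fractional value gives no advantage.

\begin{lemma}\label{lem:round}
Assume \eqref{eq:range}. For all integers $m\geq1$ and $\alpha\geq d$,
\[
R(m,\alpha/d)+c_{d,s}(\alpha)\geq\mu(m).
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:B}.
\end{proof}

\begin{theorem}[Shadow bound]\label{thm:shadow}
Let $1\leq s\leq w$ and $m\geq1$. The minimum of $|\partial_sH|$ over all $w$-uniform hypergraphs $H$ with $\tau(H)\geq m$ is $\mu_{w,s}(m)$.
\end{theorem}
\begin{proof}
A disjoint union of complete hypergraphs attains $\mu(m)$. As $\mu$ is nondecreasing, it remains to prove that $|\partial_sH|\geq\mu(\tau(H))$ for every nonempty $H$.

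For $e<w/2$ this follows from Theorem \ref{thm:small}, because $\mu(m)\leq m\binom ws$. Under \eqref{eq:range} it follows from Theorem \ref{thm:two} and Lemma \ref{lem:round}. For $s=1$, the complement of any $d$ vertices is a transversal, so $|\partial_1H|\geq d+\tau(H)\geq\mu(\tau(H))$.

Finally, let $s=2$. Partition the vertices of the graph $\partial_2H$ into sets $C_1,C_2,\dots$, where $C_i$ is a maximum independent set among the vertices not used earlier. Then $|C_1|\geq|C_2|\geq\cdots$, and each vertex of $C_i$ has a neighbour in each of $C_1,\dots,C_{i-1}$. For $1\leq l\leq|C_1|$, let $N_l$ be the number of indices $i$ with $|C_i|\geq l$. We obtain
\[
|\partial_2H|\geq\sum_i(i-1)|C_i|=\sum_l\binom{N_l}2\geq\mu\Bigl(\sum_l(N_l-d)_+\Bigr).
\]
An edge of $H$ meets each $C_i$ at most once, so it is not contained in $C_1\cup\dots\cup C_d$. Hence $\tau(H)\leq\sum_{i>d}|C_i|=\sum_l(N_l-d)_+$, as required.
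\end{proof}

\begin{theorem}[Upper Bound]\label{thm:upper}
For all $t\geq1$, $0\leq e<w$ and $n\geq w+t$,
\[
C'(n,t,w,e)\leq\frac{\binom n{w-e}}{\mu_{w,w-e}(t+1)}.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem:reduce} and Theorem \ref{thm:shadow}, the $s$-shadows of the codesets are disjoint subfamilies of $\binom{[n]}s$, each of size at least $\mu(t+1)$.
\end{proof}

\subsection{Restatement of $\mu_{w,s}(t+1)$}

For $s=1$ we have $\mu(t+1)=w+t$. For $s\geq2$ and $1\leq k\leq t+1$, put
\[
j^*=\max\left\{1,\left\lceil\frac e{w-e-1}\right\rceil\right\},\qquad f_k=\sum_{i=1}^k\binom{w-1+\lfloor(t+i)/k\rfloor}s.
\]
Thus $f_k$ corresponds to the partition of $t+1$ into $k$ nearly equal parts.

\begin{theorem}\label{thm:formula}
Let $s\geq2$.
\begin{enumerate}
\item[$(1)$] $\mu(t+1)$ is the minimum of $f_k$ over the positive $k\in\{\lfloor(t+1)/j^*\rfloor,\lceil(t+1)/j^*\rceil\}$.
\item[$(2)$] $\mu(t+1)\geq\frac{t+1}{j^*}\binom{w-1+j^*}s$, with equality if $j^*\mid t+1$.
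\item[$(3)$] $\mu(t+1)=\binom{w+t}s$ if and only if
\begin{equation}\label{eq:one}
\binom{w+t}s\leq\binom{w+\lfloor(t-1)/2\rfloor}s+\binom{w+\lceil(t-1)/2\rceil}s.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Extend $\phi$ linearly between consecutive integers. The extension is convex, so the best partition with $k$ parts has value
\[
f_k=k\,\phi\Bigl(\frac{t+1}k\Bigr)=(t+1)\frac{\phi(x)}x,\qquad x=\frac{t+1}k.
\]
The function $\phi(x)/x$ is monotone between consecutive positive integers. By \eqref{eq:ratio}, it is therefore nonincreasing on $[1,j^*]$ and nondecreasing on $[j^*,\infty)$. This proves (1) and (2). Moreover, $k\phi((t+1)/k)$ is convex in $k$. So $f_1$ is the minimum exactly when $f_1\leq f_2$, which is \eqref{eq:one}.
\end{proof}

\begin{remark}\rm
$(i)$ Together with Theorem \ref{thm:exact} below, part (3) shows that \eqref{eq:one} is the exact range in which the formula $C'(n,t,w,e)\sim\binom ns/\binom{w+t}s$ of \cite{zz} holds. For $s=3$ and $t\to\infty$, the threshold is
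\[
w\sim\frac{1-2^{-2/3}}{2^{1/3}-1}\,t=(1.42\ldots)\,t,
\]
whereas \cite{th} requires $w\geq(\sqrt2+o(1))t^{3/2}$.

$(ii)$ For $s=2$, the bound of \cite{lzyzj} for $t\geq w-3$ is not always asymptotically tight. When $(w,t)=(12,14)$, its denominator is $319$, while $\mu(15)=\binom{18}2+\binom{19}2=324$.
\end{remark}

\subsection{A construction of optimal $(n,t,w,e)$-CPECC codes}

\begin{theorem}\label{thm:exact}
Fix $t\geq1$ and $0\leq e<w$. Choose a partition of $t+1$ attaining the minimum in \eqref{eq:mu}, and define $g_0,\dots,g_{s-1}$ by \eqref{eq:g}. Then
\[
C'(n,t,w,e)=\frac{\binom ns}{\mu(t+1)}
\]
for all large $n$ such that $g_l\mid\binom{n-l}{s-l}$ for $0\leq l<s$. These conditions hold whenever $n\equiv s-1\pmod{s!\,g_0\cdots g_{s-1}}$. For all $n$,
\[
C'(n,t,w,e)=\frac{\binom ns}{\mu(t+1)}-O(n^{s-1}).
\]
\end{theorem}
\begin{proof}
The first claim follows from Theorem \ref{thm:upper} and Lemma \ref{lem:construct}. The second holds because $(s-l)!\binom{n-l}{s-l}$ is a multiple of $n-s+1$. The third follows, since $C'(n,t,w,e)$ is nondecreasing in $n$ and every $n$ is within a bounded distance of a smaller member of the progression.
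\end{proof}

\section{Asymptotically optimal $(n,t,w,e)$-LPECC codes}

Following \cite{zz}, we also consider $q$-ary codes. Their codesets are subsets of $\{0,\dots,q-1\}^n$. Properties \textbf{A}$(t)$ and \textbf{B}$(w)$ refer to the supports of the words, and \textbf{C}$(e)$ refers to the Hamming distance. Denote the maximum sizes by $C_q$ and $C'_q$.

\begin{lemma}\label{lem:light}
For fixed $q,w,e$, and uniformly in $t$,
\[
C'_q(n,t,w,e)\leq C_q(n,t,w,e)\leq C'_q(n,t,w,e)+O(n^{s-1}).
\]
\end{lemma}
\begin{proof}
The first inequality is clear. In an LPECC code, pick a word of weight less than $w$ from each codeset that has one. The picked words have mutual distance at least $2e+1$. So at most one has weight at most $e$. For $1\leq l<s$, no two picked words of weight $e+l$ agree in $l$ nonzero positions, so there are at most $(q-1)^l\binom nl$ of them. Discarding these $O(n^{s-1})$ codesets leaves a CPECC code.
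\end{proof}

\begin{theorem}\label{thm:lpecc}
Fix $0\leq e<w$, and let $1\leq t=t(n)=o(n)$. Then, as $n\to\infty$,
\[
C(n,t,w,e)\sim C'(n,t,w,e)\sim\frac{\binom ns}{\mu(t+1)}.
\]
\end{theorem}
\begin{proof}
As $\mu(t+1)\leq(t+1)\binom ws=o(n)$, the error term in Lemma \ref{lem:light} is negligible. By Theorem \ref{thm:upper}, only the lower bound on $C'$ remains. For $s=1$, take as codesets the families of $w$-subsets of $\lfloor n/(w+t)\rfloor$ disjoint $(w+t)$-sets. Let $s\geq2$. Passing to a subsequence, we may assume that $t$ is constant or tends to infinity. The first case is covered by Theorem \ref{thm:exact}.

Suppose that $t\to\infty$. Put $N=d+j^*$ and $k=\lceil(t+1)/j^*\rceil$. Theorem \ref{thm:formula}(2) gives $\mu(t+1)\geq(1-o(1))k\binom Ns$. Take a family of $N$-sets as in Theorem \ref{thm:rodl}. Each point lies in at most $n^{s-1}$ of its members. As long as more than $kNn^{s-1}=o(n^s)$ members are unused, we can greedily choose $k$ disjoint unused members. Their $w$-subsets form a codeset with transversal number $kj^*\geq t+1$. Blocks from different codesets share fewer than $s$ points, and we obtain $(1-o(1))\binom ns/\bigl(k\binom Ns\bigr)$ codesets.
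\end{proof}

\begin{theorem}\label{thm:qary}
For all fixed $q\geq2$, $t\geq1$ and $0\leq e<w$,
\[
C_q(n,t,w,e)\sim C'_q(n,t,w,e)\sim\frac{(q-1)^s\binom ns}{\mu(t+1)}.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem:light}, it suffices to treat $C'_q$. For a word $x$ and a set $B$, let $x|_B$ be obtained from $x$ by setting the entries outside $B$ to zero. By Theorem \ref{thm:shadow}, the words of a codeset have at least $\mu(t+1)$ distinct restrictions of weight $s$. Different codesets share no such restriction, by \textbf{C}$(e)$. This gives the upper bound.

By Theorem \ref{thm:exact}, we can fix $N>s$ and a binary $(N,t,w,e)$-CPECC code of size $\binom Ns/\mu(t+1)$. For each word $x$ of a code given by Theorem \ref{thm:ls}, place this binary code on the support of $x$, and replace each block $B$ by $x|_B$. Properties \textbf{A}$(t)$ and \textbf{B}$(w)$ are preserved, and so are the distances between restrictions of the same word. Suppose that two distinct words $x,y$ have $a$ common nonzero positions and agree in $b$ of them. Their distance is $2N-a-b$, so $a+b\leq2s-1$. Hence any $x|_B$ and $y|_{B'}$ have distance at least $2w-(2s-1)=2e+1$. Multiplying the sizes of the two codes gives the lower bound.
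\end{proof}

\section{Concluding remarks}

Theorems \ref{thm:exact}, \ref{thm:lpecc} and \ref{thm:qary} determine the leading term of the maximum size of CPECC and LPECC codes for every fixed $t$, $w$ and $e$. For binary CPECC codes, they give the exact size for all large $n$ in an arithmetic progression. Theorem \ref{thm:shadow} can also be read as a result on fault tolerance: the least number of edges in an $s$-uniform hypergraph that contains $K_w^{(s)}$ after the deletion of any $t$ vertices is $\mu_{w,s}(t+1)$.

Three questions are not answered here. The first is to find $C'(n,t,w,e)$ exactly for the remaining large $n$. The second is to find the term of order $n^{s-1}$ in $C(n,t,w,e)$; the results of \cite{zz,ltz} for $s=2$ suggest the bound $\binom{n+1}s/\mu(t+1)$ for $w\leq2e+1$ and large $n$. The third is to find optimal codes with efficient encoding and decoding, which the existence theorems used above do not provide.

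\appendix
\section{Proof of Lemma \ref{lem:link}}\label{app:A}

Put $\beta=\binom{d-1}r=sU/d$. Define $\rho(L)=\E Y_r(L)+\beta$ and, for $0<x\leq1$,
\[
\Lambda(x)=s\,R\Bigl(1-x,\frac xd\Bigr)+\beta x=\frac{sx}d\,\tphi\Bigl(\frac dx-d\Bigr).
\]
The lemma states that $\rho(L)\geq\Lambda(\psi(L))$. The function $\Lambda$ is convex, and it is affine on $[d/(N+1),d/N]$ for every integer $N\geq d$.

We use induction on $|L|$. If $L$ is empty, then $\psi(L)=1$ and both sides equal $\beta$. Let $L$ be nonempty, with $v=|V(L)|\geq d>r$.

\medskip\noindent\textbf{Step 1: two recurrences.}
Suppose that $u$ is the first vertex of $V(L)$. The leading $r$-sets of $L$ are then the members of $\partial_rL$ containing $u$, together with the leading $r$-sets of $L-u$. Averaging over $u$ gives
\begin{equation}\label{eq:rho}
v\rho(L)=r|\partial_rL|+\sum_{u\in V(L)}\rho(L-u).
\end{equation}
Next, condition on the first vertex of $V(L)\cup\{z\}$. If it is $z$, then every edge lies after $z$. If it is $u\in V(L)$, then only edges of $L-u$ can lie after $z$. Hence
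\begin{equation}\label{eq:psi}
\psi(L)=\frac{vx}{v+1},\qquad\text{where }x=\frac1v\sum_{u\in V(L)}\psi(L-u)\leq1.
\end{equation}
By the induction hypothesis and the convexity of $\Lambda$,
\begin{equation}\label{eq:ind}
\sum_{u\in V(L)}\rho(L-u)\geq v\Lambda(x).
\end{equation}

\medskip\noindent\textbf{Step 2: the trailing sets.}
Let $p$ be the number of vertices of $L$ after the last leading vertex, so that $d-1\leq p\leq X_1(L)$. Exactly $p+1$ of the $v+1$ possible positions of $z$ leave no edge entirely after $z$. By \eqref{eq:psi}, $vx=\E p+1$. Therefore
\begin{equation}\label{eq:X1}
x\geq d/v\qquad\text{and}\qquad\E X_1(L)-(d-1)\geq vx-d.
\end{equation}

Write $X_1(L)=d-1+y$ and $\xi=y/(d-1)\geq0$. Lemma \ref{lem:cover} gives $X_r(L)\geq\beta+c_{d-1,r}(y)$. We now use \eqref{eq:clow} and $r\geq2$. If $\xi\leq1$, then $c_{d-1,r}(y)\geq\beta\xi(2-\xi)$, and $(2-\xi)(1+\xi)\geq2$. If $\xi\geq1$, then $c_{d-1,r}(y)\geq\beta\xi$, and $1+\xi\geq2$. In both cases
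\[
c_{d-1,r}(y)\geq\frac{2\beta\xi}{1+\xi}=\frac{2\beta y}{X_1(L)}\geq\frac{2\beta y}v.
\]
Taking expectations and using \eqref{eq:X1}, we get
\[
|\partial_rL|=\rho(L)+\E X_r(L)-\beta\geq\rho(L)+2\beta\Bigl(x-\frac dv\Bigr).
\]
Substituting this and \eqref{eq:ind} into \eqref{eq:rho} yields
\[
(v-r)\rho(L)\geq v\Lambda(x)+2r\beta\Bigl(x-\frac dv\Bigr).
\]
In view of \eqref{eq:psi}, it remains to show that
\[
\Gamma(x)=v\Lambda(x)+2r\beta\Bigl(x-\frac dv\Bigr)-(v-r)\Lambda\Bigl(\frac{vx}{v+1}\Bigr)
\]
is nonnegative on $[d/v,1]$.

\medskip\noindent\textbf{Step 3: the sign of $\Gamma$.}
On each interval $[d/(N+1),d/N]$, the first two terms of $\Gamma$ are affine and the third is concave. So it suffices to consider $x=d/N$ for integers $N$ with $d\leq N\leq v$. Put
\[
\lambda_N=\Lambda(d/N)=\frac sN\tphi(N-d),\qquad\delta=\delta_{N-d}.
\]
Then $(N+1)(\lambda_{N+1}-\lambda_N)=s\delta-\lambda_N$. The point $vx/(v+1)$ lies a fraction $(N+1)/(v+1)\leq1$ of the way from $d/N$ to $d/(N+1)$. Hence
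\[
\Lambda\Bigl(\frac{vx}{v+1}\Bigr)=\lambda_N+\frac{s\delta-\lambda_N}{v+1}.
\]
Using $\beta d=sU$ and $s=r+1$, we find
\begin{equation}\label{eq:Gamma}
\Gamma(d/N)=\frac s{v+1}\bigl(v\lambda_N-(v-r)\delta\bigr)+\frac{2rsU(v-N)}{Nv}.
\end{equation}

Let $\theta=\delta/\binom Nr\leq1$. For $0\leq j\leq N-d$, we have $\delta_j\geq\theta\binom{d+j}r$, because either $\delta_j=\binom{d+j}r$ or $\delta_j=2U\geq\delta$. It follows that $\tphi(N-d)\geq\theta\binom Ns$, and so $\lambda_N\geq\theta\binom{N-1}r=(1-r/N)\delta$. Now \eqref{eq:Gamma} and $\delta\leq2U$ give
\[
\Gamma(d/N)\geq\frac{rs(v-N)}N\left(\frac{2U}v-\frac\delta{v+1}\right)\geq0.
\]
This completes the induction.\qed

\section{Proof of Lemma \ref{lem:round}}\label{app:B}

Let $k=\lfloor\alpha/d\rfloor\geq1$. For $k\leq\kappa\leq k+1$, define
\[
\Theta(\kappa)=R(m,\kappa)+U\bigl(k+1-(k+1-\kappa)^s\bigr).
\]
By \eqref{eq:clow}, it suffices to show that $\Theta\geq\mu(m)$ on $[k,k+1]$. The second term of $\Theta$ is concave. By \eqref{eq:R}, the first is piecewise affine, with corners only at the points $m/j$ for which $\delta_j>\delta_{j-1}$. So $\Theta$ attains its minimum at $k$, at $k+1$, or at such a corner. We will use the fact that $\tphi(j)=\phi(j)$ whenever $\delta_{j-1}<2U$.

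\medskip\noindent\textbf{Case 1: $\kappa\in\{k,k+1\}$.}

We have $\tphi(j)\geq\mu(j)$ for every integer $j\geq0$. Indeed, either $\tphi(j)=\phi(j)$, or by induction
\[
\tphi(j)=\tphi(j-1)+2U\geq\mu(j-1)+\phi(1)\geq\mu(j).
\]
Split $m$ into $\kappa$ nonnegative integers $m_i$ that differ by at most one. Then
\[
\Theta(\kappa)=\kappa\,\tphi(m/\kappa)=\sum_i\tphi(m_i)\geq\sum_i\mu(m_i)\geq\mu(m).
\]

\medskip\noindent\textbf{Case 2: $k<\kappa=m/j<k+1$ and $\delta_j>\delta_{j-1}$.}

Here $\tphi(j)=\phi(j)$, and $m=kj+i$ with $0<i<j$. Put
\[
p=j+i,\qquad b=j-i,\qquad y=\frac bj=k+1-\kappa,\qquad h=\lfloor p/2\rfloor,\qquad h'=\lceil p/2\rceil.
\]
Then $1\leq h\leq h'\leq j$ and $p-1\leq2h$. Moreover,
\[
\Theta(\kappa)=(k-1)\phi(j)+W,\qquad\text{where }W=\frac pj\phi(j)+U(y-y^s).
\]
Since $m=(k-1)j+p$, it is enough to prove that
\begin{equation}\label{eq:W}
W\geq\min\{\phi(p),\ \phi(h)+\phi(h')\}.
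\end{equation}

If $rh\geq e$, then \eqref{eq:ratio} shows that $\phi(h)/h$ and $\phi(h')/h'$ are at most $\phi(j)/j$. So $\phi(h)+\phi(h')\leq p\phi(j)/j\leq W$.

Assume from now on that $rh<e=d-r$. For integers $l\geq1$, let $A(l)=(\phi(l)-U)/l$, and put
\[
P=p\bigl(A(p)-A(j)\bigr),\qquad Q=h\bigl(A(j)-A(h)\bigr)+h'\bigl(A(j)-A(h')\bigr).
\]
As $W=pA(j)+2U-Uy^s$, we have
\[
W-\phi(p)=U(1-y^s)-P,\qquad W-\phi(h)-\phi(h')=Q-Uy^s.
\]
Therefore \eqref{eq:W} follows once we show that
\begin{equation}\label{eq:PQ}
P\leq(y^{-s}-1)Q.
\end{equation}
Indeed, either $Q\geq Uy^s$, or \eqref{eq:PQ} gives $P\leq U(1-y^s)$.

By Vandermonde's identity, $A(l)=\sum_{a=1}^s\frac1a\binom d{s-a}\binom{l-1}{a-1}$. Hence
\[
D_l:=A(l+1)-A(l)=\sum_{a=0}^{r-1}\frac1{a+2}\binom d{r-1-a}\binom{l-1}a
\]
is positive and nondecreasing in $l$. Using $h^2+h'^2\leq(p^2+1)/2$, we obtain
\begin{equation}\label{eq:PQD}
P\leq p\,i\,D_{2h},\qquad Q\geq\bigl(pj-h^2-h'^2\bigr)D_h\geq\frac{pb-1}2\,D_h>0.
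\end{equation}

We next compare $D_{2h}$ with $D_h$. Expand $\binom{2h-1}a=\sum_{a'\leq a}\binom{h-1}{a'}\binom h{a-a'}$, bound $\frac1{a+2}$ by $\frac1{a'+2}$, and sum over $a$ by Vandermonde's identity. This gives
\[
D_{2h}\leq\sum_{a'=0}^{r-1}\frac1{a'+2}\binom{d+h}{r-1-a'}\binom{h-1}{a'}.
\]
For $0\leq l\leq r-1$, the assumption $rh<d-r$ implies
\[
\binom{d+h}l\Big/\binom dl=\prod_{a=0}^{l-1}\Bigl(1+\frac h{d-a}\Bigr)\leq\Bigl(1+\frac1r\Bigr)^{r-1}\leq\frac s2.
\]
The last inequality reads $\frac32\leq\frac32$, $\frac{16}9\leq2$ and $\frac{125}{64}\leq\frac52$ for $r=2,3,4$. For $r\geq5$, its left side is less than $3$. Thus $D_{2h}\leq\frac s2D_h$, and \eqref{eq:PQD} yields
\[
\frac PQ\leq\frac s2\cdot\frac{2pi}{pb-1}\leq\frac s2\cdot\frac{i(j+b)}{b^2}=\frac s2\,(y^{-2}-1)\leq y^{-s}-1.
\]
Here the second inequality is equivalent to $j+b\leq pbi$, which holds because $pbi\geq(j+1)b$. The last one is Bernoulli's inequality with exponent $s/2$. This proves \eqref{eq:PQ}, and hence the lemma.\qed

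\end{document}
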